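\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{cited}{Theorem}
\newtheorem*{question}{Question}
\begin{document}

\title{Free Seifert surfaces and depth of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a free minimal genus Seifert surface of genus $g\ge1$ is the sole compact leaf of a taut foliation of depth at most $2g+\lceil\log_2(2g-1)\rceil$. In particular, every knot with a free genus one Seifert surface has depth at most two, and the hyperbolic knots constructed by Brittenham have depth exactly two.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gabai [Ga1], a minimal genus Seifert surface for a knot $K\subset S^3$ is a leaf of a taut foliation of finite depth of the exterior $X(K)$. A foliation has depth at most $d$ if its leaves can be given labels from $0$ to $d$ so that each leaf accumulates only on leaves with smaller labels. Following [Br], the \emph{depth} of $K$ is the least depth of a taut foliation whose only compact leaf is a Seifert surface. Our foliations are transversely oriented, of class $C^0$, and transverse to $\partial X(K)$. They are not required to meet $\partial X(K)$ in circles.

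Satellite knots can have arbitrarily large depth, as Cantwell and Conlon showed [CC], and Kobayashi [Ko] found a hyperbolic knot of depth two. Brittenham [Br, Theorem 7] then produced infinitely many hyperbolic knots of depth at least two. Each has a unique minimal genus Seifert surface, which has genus one and is \emph{free}, meaning that its complement is a handlebody. He left the exact depth of these knots open, suggesting that it is two. Larger depths are the subject of [Ca, Question 2.2].

Upper bounds have come from Floer homology. Juh\'asz [Ju2] bounded the length of a shortest sutured hierarchy in terms of the rank of the top term of knot Floer homology, and Li [Li] bounded the depth of a foliation in terms of the same rank. This rank is already unbounded among two-bridge knots of genus one.

In this paper we show that, for a free surface, the genus alone bounds the depth. \emph{A free minimal genus Seifert surface of genus $g\ge1$ is the sole compact leaf of a taut foliation of depth at most}
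\[
2g+\lceil\log_2(2g-1)\rceil .
\]
For $g=1$ the bound is two. Thus all of Brittenham's knots have depth exactly two, and no knot with a free genus one surface is deeper. For $g>1$ we do not know whether the bound is sharp.

Our approach is to decompose the complementary handlebody in rounds, each of which leaves a submanifold that is null-homologous in the one before. The idea comes from Agol's work on virtual fibering [Ag]. We show that a whole round costs only one level of depth. If what remains after many rounds is not a product, further decompositions produce a solid torus which is not a product. We then estimate in two ways how often its core must meet the levels of a sweepout of the handlebody. Homology gives a lower bound which grows with the number of rounds, and Gabai's thin position [Ga3] gives an upper bound which depends only on $g$.

\section{The construction}

We use the language of sutured manifolds [Ga1], writing $\gamma(M)$ for the annular sutures of $M$ and $R(M)=R_+(M)\cup R_-(M)$ for the rest of the boundary. A \emph{taut handlebody} is a taut sutured manifold each of whose components is a handlebody, possibly a ball, with at least one suture. A subset $A$ is \emph{null-homologous in} $M$ if $H_1(A)\to H_1(M)$ is zero.

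Throughout, $F$ is a free minimal genus Seifert surface of genus $g\ge1$, and $H$ is $X(K)$ cut open along $F$. This is a taut handlebody of genus $n=2g$ with one suture. We will often use the fact that two loops on $\partial H$ which are null-homologous in $H$ have intersection number zero.

Call a decomposing surface $S$ in a taut handlebody $M$ \emph{good} if
\begin{enumerate}
\item the manifold $M'$ obtained by decomposing along $S$ is taut;
\item $S$ meets each component of $R(M)$ either in arcs only, or in parallel, coherently oriented, non-separating circles; and
\item no non-empty union of components of $S$ is zero in $H_2(M,\partial M)$.
\end{enumerate}
Every class in $H^1(M;\mathbb Z)$ is dual to a good surface, empty if the class is zero. Indeed, [Ga2, Lemma 0.7] gives a surface satisfying (1) and (2), and discarding null-homologous unions of components preserves tautness [Ga1, Lemma 3.5]. By (2), every piece into which $\partial S$ cuts $R(M)$ is adjacent to $\gamma(M')$. Hence $R(M')$ has no closed component, and the incompressibility of $R(M')$ implies that of $S$. So $M'$ is again a taut handlebody, and its components are $\pi_1$-injective in $M$.

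Let $M=M_0\supset M_1\supset\dots\supset M_p$ be obtained by decomposing along good surfaces $S_1,\dots,S_p$. Smoothing $R(M)\cup S_1\cup\dots\cup S_p$ according to the transverse orientations gives a branched surface $B$ [Ga3, Construction 4.16]. It has a fibered neighborhood $N(B)$ with $M=N(B)\cup M_p$. We fiber $\gamma(M)$ by arcs from $R_-(M)$ to $R_+(M)$, each a union of fibers of $N(B)$ and of $\gamma(M_p)$.

A \emph{weight} $w$ on $B$ assigns $\infty$ to the sectors in $R(M)$ and positive real numbers to the other sectors, subject to the branch equations. It is a cycle relative to $\partial M$, and so has a dual class $[w]\in H^1(M;\mathbb R)$. Give the fibers of $N(B)$ the lengths $w$, and collapse the vertical boundary to curves, the \emph{cusps}. Then $N(B)$ has a horizontal measured foliation, whose leaves accumulate on $R(M)$. Splitting it open from the cusps gives a lamination $\lambda(w)$ containing $R(M)$ and $R(M_p)$. If all the finite values of $w$ are even integers, we call $w$ \emph{even}. In that case we instead let $\lambda(w)$ consist of $R(M)$ and the surface with $w$ sheets over each sector.

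In both cases the complementary regions which meet $M_p$ form a manifold $M_p\cup(Z\times I)$, where $Z$ is the possibly non-compact surface swept out by the horizontal paths leaving the cusps. Any other complementary region is a product. Call $w$ \emph{admissible} if every component of $Z$ reaches $\gamma(M)$.

\begin{lemma}\label{weights}
Suppose that each $S_i$ is dual to the restriction to $M_{i-1}$ of a class $\psi_i\in H^1(M;\mathbb Z)$. Then there are integral cycles $z_i$ on $B$, relative to $\partial M$, with $[z_i]=\psi_i$, such that $\sum\epsilon_iz_i$ is an admissible weight for all $(\epsilon_1,\dots,\epsilon_p)$ in a non-empty open cone.
\end{lemma}

\begin{proof}
Let $B_i$ be the branched surface of the first $i$ decompositions. Choose a surface in $M$ dual to $\psi_i$ which meets $M_{i-1}$ in $S_i$, and collapse the rest of it into $B_{i-1}$. This gives a cycle $z_i$ on $B_i$ with coefficient $1$ on $S_i$.

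Admissibility is witnessed by one horizontal path from each cusp to $\gamma(M)$. The height of such a path in each fiber is a fixed integer combination of the weights, where over $R(M)$ we measure from the inner end of the fiber. The path stays inside the fibers, and passes the other cusps on the correct sides, as long as finitely many strict inequalities hold. So admissibility is an open condition. It is invariant under scaling, and so it is enough to find one admissible weight.

Consider first a single good surface $S$, with weight $1$. A horizontal path leaving a cusp can follow any path in $R(M)$ which crosses $\partial S$ only in the direction in which a sheet is added, since its height then only increases. By (2), some such path reaches $\partial R(M)$. In the case of arcs no crossing is needed, and in the case of circles we cross the remaining parallel circles.

Now suppose that $w$ is admissible on $B_{i-1}$. For small $\epsilon>0$ the cycle $w+\epsilon z_i$ is positive on $B_i$. From a cusp along $\partial S_i\cap R(M_{i-1})$, follow the path just described for $S_i\subset M_{i-1}$. It stays within $O(\epsilon)$ of the end of the fibers facing $M_{i-1}$, so it is unobstructed until it reaches $\gamma(M_{i-1})$. The other cusps of $B_i$ lie in $\gamma(M_{i-1})$ already. At this point we are either in $\gamma(M)$, or within $O(\epsilon)$ of a cusp of $B_{i-1}$. In the second case we continue alongside a path from that cusp to $\gamma(M)$, which persists by the previous inequalities.
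\end{proof}

The next proposition is a form of Gabai's construction of foliations [Ga1], in which several decompositions are undone at once.

\begin{proposition}\label{build}
Let $H=Q_0\supset Q_1\supset\dots\supset Q_m$, where $Q_j$ is obtained from $Q_{j-1}$ by a sequence of good decompositions with admissible weight $w_j$. Suppose that $Q_m$ is a product and that $w_j$ is even for $j\ge2$. Then $H$ has a foliation $\mathcal F$, tangent to $R(H)$ and transverse to the fibers of $\gamma(H)$, which contains laminations $\lambda(w_1)=\lambda_1\subset\dots\subset\lambda_m$, with the following properties.
\begin{enumerate}
\item[(a)] $\lambda_j$ contains $R(Q_j)$ and is carried by the branched surface of the first $j$ sequences. The union $U_j$ of its complementary regions meeting $Q_j$ is homotopy equivalent to $Q_j$ with $1$-cells attached.
\item[(b)] $\lambda_{j+1}\setminus\lambda_j$ is a surface in $U_j$. Its dual class may be chosen to be any integral extension of $[w_{j+1}]$ to $U_j$.
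\item[(c)] The leaves of $\mathcal F$ are $\pi_1$-injective in $H$.
\item[(d)] If $w_1$ is even, and $[w_1]$ is non-zero on both $R_+(H)$ and $R_-(H)$, then these are the only compact leaves and $\mathcal F$ has depth at most $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\lambda_j$ has been built, that $U_j=Q_j\cup(Z_j\times I)$ where each component of $Z_j$ reaches $\gamma(H)$, and that the other complementary regions are products. Let $A\subset\partial Z_j$ be the attaching curves. Each component of $Z_j$ has boundary outside $A$, so $Z_j$ deformation retracts to the union of $A$ and a graph. This gives (a).

Put $\lambda(w_{j+1})$ in $Q_j$. It meets the interior of each fiber of $A\times I$ in a set of order type $\mathbb Z$, and so defines a $\mathbb Z$-covering of $A$. This covering extends over $Z_j$, and we embed the extension in $Z_j\times I$, transverse to the fibers and accumulating on their two ends. The extension can be changed by any element of $H^1(Z_j,A)=H^1(U_j,Q_j)$, which gives (b). The new leaves accumulate only on $\lambda_j$, and adding them gives $\lambda_{j+1}$. By admissibility, there is a path through the new product regions from each suture of $Q_{j+1}$ to $\gamma(Q_j)$. It continues to $\gamma(H)$ by lifting a path in $Z_j$. This completes the induction.

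All complementary regions of $\lambda_m$ are products, and we fill them with parallel leaves. The gaps in a fiber of the branched surface neighborhood have finite total length, so a filling leaf accumulates only where the adjacent leaves of $\lambda_m$ do. If $w_1$ is even, the depth is therefore at most $m$.

Let $B$ be the branched surface of the entire sequence $H=M_0\supset M_1\supset\cdots$, and let $T$ be a compact connected surface carried by $B$. Its boundary consists of copies of the suture, so $T$ is null-homologous and separates $H$. Suppose that $T$ is carried by $B_i$, with $i\ge1$. Each component of $M_i$ lies on one side of $T$. The components of $S_i$ over which $T$ passes form the frontier, in $M_{i-1}$, of the components on the positive side. By (3) there are none, so $T$ is carried by $B_{i-1}$. Hence $T$ is carried by $R(H)$, and every compact leaf of $\mathcal F$ is parallel to $R_\pm(H)$.

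Since $[w_1]$ vanishes on every leaf other than $R_\pm(H)$, this proves (d). It also shows that the closed foliated manifold obtained by doubling along $R(H)$, and then along the remaining boundary, has no sphere or torus leaf. Novikov's theorem ([No], and [So] for $C^0$ foliations) gives (c).
\end{proof}

A \emph{round} of decompositions of $M$ is a sequence as in Lemma \ref{weights} in which $\psi_1,\dots,\psi_p$ is a basis of $H^1(M;\mathbb Z)$. Every $\psi_i$ vanishes on $M_p$, so $M_p$ is null-homologous in $M$. For the rest of the paper we fix
\[
H=G_0\supset G_1\supset G_2\supset\cdots,
\]
where each $G_{j+1}$ is obtained from $G_j$ by a round.

\begin{proposition}\label{depth}
If $G_m$ is a product, where $m\ge1$, then $F$ is the sole compact leaf of a taut foliation of $X(K)$ of depth at most $m$.
\end{proposition}

\begin{proof}
Each of $R_\pm(H)$ contains two curves meeting once, so neither is null-homologous in $H$. By Lemma \ref{weights} there are even admissible weights satisfying the hypothesis of (d). Glue $R_+(H)$ to $R_-(H)$. The resulting foliation is taut, since every non-compact leaf meets a closed transversal and $F$ meets a transverse meridian.
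\end{proof}

\section{Finding a solid torus}

We now reduce the question of whether $G_m$ is a product to a question about solid tori. The complexity we use is a simple case of Scharlemann's index [Sc]. The \emph{index} of a properly embedded disk is the number of times its boundary crosses the sutures, minus two. Let $M$ be a connected taut handlebody. A \emph{disk system} is a set of disjoint disks cutting $M$ into a single ball. Let $\iota(M)$ be the least total index of a disk system, and call a system \emph{minimal} if it realizes $\iota(M)$. By tautness, every disk in a system has non-negative index.

\begin{lemma}\label{iota}
Suppose that $M$ has a minimal system, and that no minimal system contains a disk of index zero. If $M''$ is a component of the result $M'$ of decomposing along a non-empty good surface $S$, then $\iota(M'')<\iota(M)$.
\end{lemma}

\begin{proof}
Choose a minimal system $\mathcal D$ with $|\partial\mathcal D\cap\partial S|$ least, and remove the circles of $\mathcal D\cap S$ by isotopy. Then $S$ cuts $\mathcal D$ into disks in $M'$. Each arc of $\mathcal D\cap S$ adds one disk and two suture crossings, so the total index is unchanged.

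No piece has negative index. Otherwise its boundary lies in $R(M')$ and bounds a disk there. That disk is cut by arcs of $\partial S$, and an outermost half-disk lies in $R(M)$ or in $S$. In the first case an isotopy of $\partial\mathcal D$ within $R(M)$ reduces $|\partial\mathcal D\cap\partial S|$. In the second case, boundary compress $\mathcal D$ along an outermost subdisk of the half-disk. One of the two resulting disks can replace the disk that was compressed. This adds no suture crossings, and again reduces $|\partial\mathcal D\cap\partial S|$.

The pieces cut $M''$ into submanifolds which are $\pi_1$-injective in $M$ and lie in a ball, and so are balls. For any spanning tree of the dual graph, the pieces not in the tree form a disk system for $M''$. So $\iota(M'')\le\iota(M)$, and equality forces every piece of positive index to be a loop in this graph. Every disk of $\mathcal D$ contains a piece of positive index. Thus, in the case of equality, for each disk of $\mathcal D$ there is a closed curve in $M''$ meeting that disk once and missing the others. These curves generate $H_1(M)$ and miss $S$, contradicting (3).
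\end{proof}

We also need the following facts about sutured Floer homology, due to Juh\'asz. We state only the case we use.

\begin{cited}[{[Ju1, Theorem 9.7], [Ju2, \S4]}]
A taut handlebody $M$ is a product if and only if $SFH(M)\cong\mathbb Z$. The group $SFH(M)$ is a direct sum of non-zero summands indexed by a finite subset $\mathcal S$ of an affine copy of $H_1(M)$. If $M'$ is obtained by decomposing along a good surface dual to $\psi$, then $SFH(M')$ is the sum of those summands at which $\psi$ takes its least value on $\mathcal S$.
\end{cited}

\begin{proposition}\label{torus}
Every taut handlebody can be carried to a product by good decompositions. If it is not itself a product, then some sequence of good decompositions produces a solid torus component whose meridian crosses the sutures, minimally, at least four times.
\end{proposition}

\begin{proof}
We may assume that $M$ is connected, and we induct first on $\iota(M)$ and then on the genus. A taut ball is a product. If a minimal system contains a disk of index zero, decompose along it. This is a product disk, so the result is taut [Ga1, Lemma 3.12], and it is a product only if $M$ is. The genus drops and $\iota$ does not increase. Otherwise Lemma \ref{iota} applies to every non-zero class. This proves the first statement.

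For the second, suppose that $M$ is not a product and that Lemma \ref{iota} applies. If $M$ is a solid torus, it is the one we want. If the genus is at least two, there is a non-zero integral class $\psi$ which takes its least value at two or more points of $\mathcal S$, unless $\mathcal S$ is a single point. In that case take any non-zero $\psi$. Either way $SFH(M')\not\cong\mathbb Z$, so some component of $M'$ is not a product, and the induction continues.
\end{proof}

\section{Loops in level surfaces}

Let $\Sigma=\partial H$. Choose $h\colon H\to[0,1]$ so that $h^{-1}(0)$ is a spine, the complement of the spine is $\Sigma\times(0,1]$, and $h$ is the second coordinate. The surfaces $\Sigma_t=h^{-1}(t)$, for $t>0$, are the \emph{levels}. We identify them with $\Sigma$ by projection. A loop is \emph{essential} if it is not null-homotopic in $H$.

\begin{proposition}\label{level}
Let $H=W_0\supset W_1\supset\dots\supset W_n$, where $W_1,\dots,W_n$ are interiors of compact submanifolds of $\operatorname{int}H$ in general position with respect to the spine. Suppose that each $W_{j+1}$ is null-homologous in $W_j$. Then no $W_n\cap\Sigma_t$ contains an essential loop.
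\end{proposition}

\begin{proof}
Suppose otherwise. For $1\le j\le n$, let $s_j$ be the infimum of those $t$ for which $W_j\cap\Sigma_t$ contains an essential loop. Since $W_1$ is null-homologous in $H$, it meets the spine in a forest. So $0<s_1\le\dots\le s_n$. Since $W_j$ is open, $W_j\cap\Sigma_{s_j}$ contains no essential loop.

Let $\Bbbk$ be the field of fractions of $\mathbb Z[H_1(H)]$. We use homology with the twisted coefficients $\Bbbk$. Euler characteristics give
\[
\dim H_1(\Sigma;\Bbbk)=2n-2,\qquad \dim H_1(H;\Bbbk)=n-1 .
\]
The first space maps onto the second, so the kernel $\mathcal M_0$ has dimension $n-1$. A loop in $\Sigma$ which is null-homologous in $H$ lifts to the maximal abelian cover $\widetilde H$, and so has a class in $H_1(\Sigma;\Bbbk)$, defined up to a unit. Let $\mathcal M_j\subset\mathcal M_0$ be the span of the loops in $W_j\cap\Sigma_{s_j}$. We will show that
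\[
\mathcal M_0\supsetneq\mathcal M_1\supsetneq\dots\supsetneq\mathcal M_n,
\]
which is impossible.

The surface $W_j\cap\Sigma_{s_j}$ is planar, because it is null-homologous in $H$. So $\mathcal M_j$ is spanned by a finite set $\mu_j$ of disjoint simple curves in it, namely the boundary of a large compact subsurface. These curves bound disjoint disks in $H$. Choose $t>s_j$ so close to $s_j$ that $\mu_j$ still lies in $W_j\cap\Sigma_t$, and so that a component $q$ of $W_j\cap\Sigma_t$ contains an essential loop. Every curve of $\mu_j$ in $q$ separates $q$, since $q$ is planar. So $\pi_1(q)$ is generated by conjugates of simple curves missing $\mu_j$, and one of these, $c_j$, is essential. Cut $H$ along the disks bounded by $\mu_j$, and let $\Phi_j$ be the boundary of the handlebody on which $c_j$ lies. The curve $c_j$ is essential and null-homologous in that handlebody, so $\Phi_j$ has genus at least two.

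We claim that a simple curve $c\subset\Phi_j\cap\Sigma$ which is non-trivial in $\Phi_j$ and null-homologous in $H$ does not lie in $\mathcal M_j$. Every subsurface of positive genus contains a loop which is non-zero in $H_1(H)$. If $c$ separates $\Phi_j$, take such loops $x$ and $y$ on its two sides, joined by an arc crossing $c$ once. If it does not, take $x$ crossing $c$ once, and take $y$ missing $c$ and non-zero in $H_1(H)$. The commutator $[x,y]$ misses $\mu_j$, so its equivariant intersection number with every element of $\mathcal M_j$ is zero. Its equivariant intersection number with $c$ is, up to a unit, $(1-x)(1-y)$ in the first case and $1-y$ in the second. This proves the claim.

In particular $c_j\notin\mathcal M_j$. Applying the claim to a non-separating meridian of the handlebody bounded by $\Phi_1$ also gives $\mathcal M_1\ne\mathcal M_0$.

Finally, let $j\ge1$, and let $c$ be $c_{j+1}$ or a curve of $\mu_{j+1}$. It lies at a level $t\ge s_j$ and bounds a $2$-chain in $W_j$. The part of this chain above $\Sigma_{s_j}$ is a homology from $c$ to a cycle in $W_j\cap\Sigma_{s_j}$. Since $W_j$ lifts to $\widetilde H$, we can lift this homology and project it to $\partial\widetilde H$. So $c\in\mathcal M_j$. Hence $\mathcal M_{j+1}\subset\mathcal M_j$, and $c_{j+1}$ shows that the inclusion is proper.
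\end{proof}

After $n$ rounds, then, the sweepout sees only a graph. Each further round doubles the number of strands.

\begin{proposition}\label{lower}
Let $\ell\subset\operatorname{int}G_{n+r}$ be an essential knot, where $r\ge0$. Then $\ell$ is not isotopic into a level. In any Morse position, it meets some regular level in at least $2^{r+1}$ points.
\end{proposition}

\begin{proof}
Shrink the $G_j$, for $j\ge1$, so that each lies in the interior of the one before, and carry them along with any isotopy of $\ell$. Proposition \ref{level} applies to small open neighborhoods $W_j$ of the $G_j$. This gives the first statement.

A loop in $G_n$ lying between two sufficiently close levels can be pushed vertically, within $W_n$, into one level, and so is inessential. Loops in $G_n$ close to the spine are inessential too. So we can choose finitely many levels, transverse to $\ell$ and to $\partial G_n,\dots,\partial G_{n+r}$, which cut these manifolds into pieces containing no essential loop. For $n\le j\le n+r$, let $\Gamma_j$ be the graph whose vertices are the pieces of $G_j$ and whose edges are the components of the intersection of $G_j$ with these levels. The components of $G_j$ are $\pi_1$-injective in $H$, so by van Kampen's theorem $G_j\to\Gamma_j$ is an isomorphism on $\pi_1$ of each component. The inclusions induce maps $\Gamma_{j+1}\to\Gamma_j$ taking edges to edges. These maps are injective on $\pi_1$ and zero on $H_1$.

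Define the \emph{load} of an edge to be the number of points of $\ell$ on it. We claim that $\Gamma_{n+r-i}$ contains an embedded circuit whose edges all have load at least $2^i$. For $i=0$ this holds because $\ell$ is essential. Suppose that $C\subset\Gamma_{j+1}$ is such a circuit. It maps to a homotopically non-trivial path in $\Gamma_j$, so its image contains an embedded circuit. The path is null-homologous, so each edge of that circuit is the image of at least two different edges of $C$. The least load therefore at least doubles, which proves the claim.

The resulting circuit in $\Gamma_n$ has two edges in the same level, each of load at least $2^r$.
\end{proof}

\section{Thin position}

Suppose that $G_{n+r}$ is not a product. Proposition \ref{torus} gives further decompositions producing a solid torus $V$, and then more which end in a product. Apply Proposition \ref{build}, taking as sequences the $n+r$ rounds and then the single decompositions. Lemma \ref{weights} supplies the weights. Let $B$ and $\lambda$ be the branched surface and the lamination at the stage where $V$ appears.

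Remove from $V$ a collar of its sutures, so that $V\subset\operatorname{int}G_1$. The components of $R(V)$, which we call \emph{walls}, are annuli in leaves of $\lambda$, and their boundary circles are essential. Removing the interiors of the walls from these leaves leaves surfaces which we call \emph{fins}.

Let $\ell$ be the core of $V$. We adapt Gabai's argument from [Ga3, \S4]; for its use with sweepouts of higher genus, compare [Ri]. Isotope $\ell$, together with $B$, into thin position. That is, minimize the sum of $|\ell\cap\Sigma_t|$ over one level between each pair of consecutive critical values of $h|\ell$. Let $k$ be the largest of these numbers. It is attained on an interval $J=[t_0,t_1]$ running from just above a minimum of $\ell$ to just below a maximum. Take $V$ to be a thin tube about $\ell$, which meets each level in $J$ in $k$ meridian disks. Each of these disks meets the walls in at least four spanning arcs.

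Put $B$ in general position. Over $J$ it is then transverse to the levels except at finitely many centers and saddles, which lie at distinct heights, inside sectors, and away from $V$. Choose $N(B)$ very thin, with each fiber over $J$ lying in a level, except in a small box about each of these points. In a box we use coordinates $(x_1,x_2,y)$, with $y$ along the fibers, in which
\[
h=t_*\pm x_1^2\pm x_2^2+\epsilon\,\rho(x_1,x_2)\,y .
\]
Here $\rho$ is a cutoff function equal to $1$ near the origin, and $\epsilon$ is small. Move $\lambda$ along the fibers so that $y$ is constant on its sheets in each box. Each level in $J$ is now tangent to $\lambda$ in at most one point. Away from that point, the curves of $\lambda\cap\Sigma_t$ move by an isotopy when $t$ is varied slightly.

Call $t\in J$ \emph{high} if some fin contains a disk bounded by an arc $\sigma$ of transverse intersection with $\Sigma_t$, together with an arc in the boundary of a wall whose interior lies above $\Sigma_t$. We call $\sigma$ a \emph{high arc}. Define \emph{low} in the same way. Both conditions are open. By rotating the tube so that a fin spans the inside of the bend at the minimum, and likewise at the maximum, we may assume that $t_0$ is low and $t_1$ is high.

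No level is both high and low. Indeed, a high and a low disk at one level are disjoint, since otherwise their union is a disk bounded by a boundary circle of a wall. Extend them radially to $\ell$, and use them to push an upper and a lower arc of $\ell$ into $\Sigma_t$. If these two arcs make up all of $\ell$, this contradicts Proposition \ref{lower}. If not, we can move a maximum below a minimum or cancel the two, contradicting thinness. Since $J$ is connected, some level in $J$ is neither high nor low.

\begin{lemma}\label{wall}
Suppose that $t\in J$ is neither high nor low. Let $c$ be an inessential simple closed curve in the intersection of $\Sigma_t$ with a leaf, possibly passing through a saddle. Then $c$ meets no wall.
\end{lemma}

\begin{proof}
By Proposition \ref{build}(c), $c$ bounds a disk in its leaf. If $c$ meets a wall, the boundary circles of the walls cut this disk along arcs. There are at least two outermost half-disks, and one of them misses the point of tangency, if there is one. Its side on $c$ has both ends on one circle, so is not a spanning arc of a wall. The half-disk therefore lies in a fin. An outermost arc of its intersection with $\Sigma_t$ shows that $t$ is high or low.
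\end{proof}

If $\Sigma_t$ is tangent to a leaf, we \emph{split} that leaf, replacing it by two parallel copies with the point of tangency between them. After splitting, $\mu=\lambda\cap\Sigma_t$ is an oriented lamination of $\Sigma_t$. If the tangency was a saddle, a small neighborhood of it in the new gap is a disk with four sides on $\mu$, which we call the \emph{square}. The following count is of the kind used by Thurston in [Th].

\begin{proposition}\label{upper}
We have $k\le2n-2$. If $k=2n-2$, and a level in $J$ which is neither high nor low has a saddle tangency, then some circle of $\mu$ which bounds a disk in that level runs along the square.
\end{proposition}

\begin{proof}
Let $t$ be neither high nor low. For a complementary region $q$ of $\mu$, let $I(q)=\nu(q)-2\chi(q)$, where $\nu(q)$ is the number of its spikes. All but finitely many regions have $I=0$, and by the Poincar\'e--Hopf theorem
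\[
\sum_q I(q)=-2\chi(\Sigma)=4n-4 .
\]
Since $\mu$ is oriented, $\nu(q)$ is even. So $I(q)<0$ only when $q$ is a disk bounded by a circle of $\mu$.

Call the $k$ meridian disks, and the square if there is one, \emph{marked}. A marked disk has at least four sides on $\mu$, alternating with sides which cross gaps. Cut a region along these crossing sides, counting each cut as a spike on both of its sides. The total of $I$ is unchanged. Each marked disk contributes at least $2$, and each other piece has a spike and so contributes at least $0$. Thus $I(q)$ is at least twice the number of marked disks in $q$, whenever $q$ contains one.

Let $c$ be a circle of $\mu$ bounding a disk $E\subset\Sigma_t$. We claim that $c$ does not run along a meridian disk lying outside $E$. If $c$ runs along the square at most once, this is Lemma \ref{wall}. If it does so twice, it follows two loops based at the saddle. The square and the meridian disk lie on opposite sides of the leaf containing $c$, so the square lies in $E$. Both loops are then inessential, and one of them meets a wall. This again contradicts Lemma \ref{wall}.

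We now remove the disk regions. Given one, consider the maximal family of concentric circles of $\mu$ around it with only annular regions between them. A separating circle of $\mu$ meets each transverse arc at most once, so these circles have bounded length and the family has an outermost member $c$. It is null-homotopic in its leaf, so it has trivial holonomy. By maximality, there is a non-annular complementary region immediately outside $c$. Erase $c$ and everything inside it, thereby capping off one boundary circle of that region. The erased disk contains no marked disk, since its regions have $I\le0$. By the claim, no side of a meridian disk is erased. If a side of the square is erased, we unmark the square.

The formula and the estimate above remain valid after erasing. Each step reduces the finite number of boundary circles of non-annular regions, so eventually no disk regions are left. Then $2k\le4n-4$, and $2k+2\le4n-4$ if the square is still marked.
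\end{proof}

Propositions \ref{lower} and \ref{upper} together show that
\begin{equation}\tag{$*$}
\text{if $G_{2g+r}$ is not a product, then }2^r\le2g-1 .
\end{equation}

\section{Depth two}

For $g=1$, statement $(*)$ says that $G_3$ is a product. To save one more round we examine the case of equality in Proposition \ref{upper}, with a more careful choice of $\lambda$.

\begin{proposition}\label{one}
If $g=1$, then $G_2$ is a product.
\end{proposition}

\begin{proof}
Suppose not, and take $V\subset G_2$ and $\ell$ as in \S4. Then $k=2=2n-2$. Fix the position of $B$. We are still free to choose the weights and the extensions in Proposition \ref{build}.

By Lemma \ref{weights}, choose $w_1$ so that $[w_1]\colon H_1(H)\to\mathbb R$ is injective. Then $U_1$, and every leaf other than $R_\pm(H)$, is null-homologous in $H$.

Call a simple closed curve \emph{short} if it lies in the intersection of a leaf with a level in $J$, and meets each fiber of $N(B)$ outside the boxes at most once. The projections of short curves to $B$ have bounded length, after straightening inside the boxes, and the bound depends only on the position of $B$. A short curve which meets $\operatorname{int}G_1$ lies in $U_1$, within a bounded distance of the compact set $G_1$. Its class therefore belongs to a finite subset of the free abelian group $H_1(U_1)$, and this subset does not depend on the later choices. By Lemma \ref{weights} and Proposition \ref{build}(b), we can choose the class $\psi$ dual to $\lambda_2\setminus\lambda_1$ to be non-zero on every non-zero element of this subset.

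A curve in a leaf inside $U_1$ either lies in $\lambda_2$ or misses it, so $\psi$ vanishes on it. Hence a short curve $c$ meeting $\operatorname{int}G_1$ is null-homologous in $U_1$. Apply Proposition \ref{level}, with $W_1\subset U_1$ a neighborhood of a null-homology of $c$, and $W_2$ a tubular neighborhood of $c$. We conclude that
\begin{equation}\tag{$**$}
\text{every essential short curve misses $\operatorname{int}G_1$.}
\end{equation}

Let $t$ be the infimum of those $u\in J$ for which the high levels are dense in $[u,t_1]$. The high levels and the low levels form disjoint open sets, containing $t_1$ and $t_0$ respectively. So $t_0<t<t_1$, and $t$ is neither high nor low. Consider high arcs $\sigma$ at levels $t'$ decreasing to $t$. If they stayed away from the tangency on $\Sigma_t$, or if there were none, they could be isotoped to a high arc at level $t$. Near a center there are only small circles. So $\Sigma_t$ has a saddle tangency $x$, and the arcs $\sigma$ pass arbitrarily close to $x$.

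By Proposition \ref{upper}, a circle bounding a disk in $\Sigma_t$ runs along the square. Before splitting, this circle is either one loop $a$ based at $x$, or the product of two such loops $a$ and $b$. There are two cases.

Suppose first that one of these loops is inessential. By Lemma \ref{wall} it misses the walls. It therefore bounds a disk in its leaf which misses the walls, and this disk lifts to the nearby leaves. As the level passes through a nearby sheet, the only change to an arc of intersection is that it gains or loses a circuit around such a disk. So $\sigma$ continues, with the same homotopy class in its fin, to a transverse arc at all but finitely many levels in a neighborhood of $t$. All these levels are high, contradicting the definition of $t$.

Otherwise there are two essential loops $a$ and $b$, and $ab$ is null-homotopic. They are short, because the circle which follows them separates $\Sigma_t$. By $(**)$ they miss $\operatorname{int}G_1$, and so they miss $V$. An arc $\sigma$ passing close enough to $x$ therefore follows $a\cup b$ for at least three consecutive loops. It cannot follow $a,b,a$ or $b,a,b$, since $ab$ has trivial holonomy and $\sigma$ would close up. So it follows one loop, say $a$, twice in succession, and it crosses a small transversal to $a$ at two different points. The segment of $\sigma$ between these points, closed up along the transversal, can be perturbed to a closed transversal to $\lambda\cap\Sigma_{t'}$. This curve is homotopic to $a$ away from $V$. It meets $\sigma$, and always with the same sign. So the algebraic intersection number $\sigma\cdot a$ is not zero.

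We compute this number in another way. The knot $\ell\subset G_2$ bounds a $2$-chain in $\operatorname{int}G_1$. This chain misses the boundary of the vertical annulus $a\times[t,1]$, so $\ell$ has intersection number zero with the annulus. If $\tau$ is the projection to $\Sigma$ of the arc of $\ell$ above $\Sigma_{t'}$, this says that $\tau\cdot a=0$. Join the ends of $\sigma$ to those of $\tau$ by radii of the meridian disks. The high disk shows that the resulting loop in $\Sigma$ is null-homotopic in $H$. The loop $a$ lies in a leaf, so it is null-homologous in $H$. The two loops therefore have intersection number zero, and $\sigma\cdot a=0$. This is a contradiction.
\end{proof}

We can now assemble the results of the preceding sections.

\begin{theorem}\label{main}
Let $F$ be a free minimal genus Seifert surface, of genus $g\ge1$, for a knot $K\subset S^3$. Then $F$ is the sole compact leaf of a taut foliation of $X(K)$ of depth at most $2g+\lceil\log_2(2g-1)\rceil$.
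\end{theorem}

\begin{proof}
Let $r=\lceil\log_2(2g-1)\rceil$. If $g\ge2$, then $2g-1$ is not a power of two, so $2^r>2g-1$, and $G_{2g+r}$ is a product by $(*)$. If $g=1$, then $r=0$, and $G_2$ is a product by Proposition \ref{one}. Now apply Proposition \ref{depth}.
\end{proof}

\begin{corollary}
Every non-trivial knot with a free genus one Seifert surface has depth at most two. Infinitely many hyperbolic knots, each with a unique minimal genus Seifert surface, attain this bound.
\end{corollary}

\begin{proof}
A genus one surface for a non-trivial knot has minimal genus, so Theorem \ref{main} applies. The knots constructed in [Br], with all three twisting parameters at least two, have a unique minimal genus Seifert surface, which is free of genus one, and they have depth greater than one [Br, Propositions 1 and 2]. So they all have depth two. Infinitely many of them are hyperbolic [Br, Theorem 7].
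\end{proof}

\begin{corollary}
If $K$ has genus $g\ge1$ and $X(K)$ contains no closed essential surface, then $K$ has depth at most $2g+\lceil\log_2(2g-1)\rceil$.
\end{corollary}

\begin{proof}
A closed incompressible surface in the complement of a minimal genus Seifert surface would be essential in $X(K)$. So that complement, being irreducible, is a handlebody.
\end{proof}

\section{Concluding remarks}

The proof uses only the sutured manifold $H$, and not the way in which $R_+(H)$ is glued to $R_-(H)$. It therefore bounds the depth of every taut sutured handlebody with a single suture. Some hypothesis on the complement of $F$ is needed, since the iterated doubles of [CC] have genus one and unbounded depth.

Our result is sharp only in the sense that it is attained for $g=1$. In higher genus we have not determined the correct rate of growth. The linear term comes entirely from Proposition \ref{level}, where each round lowers the dimension of $\mathcal M_j$ by at least one. If that dimension could be made to fall by a definite proportion, the bound would become logarithmic in $g$.

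That proposition is also the main obstacle to treating a general Heegaard splitting. In a handlebody, a level loop can bound only by running down toward the spine. With a compression body on each side it can run in either direction, and we do not know what should replace the dimension count. A knot with a free Seifert surface of genus $g$ has tunnel number at most $2g$, so Theorem \ref{main} is evidence for a positive answer to the following.

\begin{question}
Is the depth of a knot bounded by a function of its tunnel number?
\end{question}

\end{document}
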